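# A short calculation of the syzygies of the universal ring for resolutions of length two

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Let $e$ and $g$ be positive integers and let $f=e+g$. By a theorem of Hochster [Ho], the acyclic complexes $0\to S^e\to S^f\to S^g$ over noetherian rings $S$ are all obtained, by a unique base change, from one such complex over a universal ring. Generators for this ring were found by Huneke [Hu]: the entries of the two matrices, and one multiplier $a$ from the structure theorem of Buchsbaum and Eisenbud [BE]. Pragacz and Weyman [PW] obtained the relations and a basis by means of Hodge algebras. Tchernev [T] extended their results using Gröbner bases.

The presentation is as follows. Let $\phi=(\phi_{j,i})$ and $\psi=(\psi_{k,j})$ be generic matrices of sizes $f\times e$ and $g\times f$ over a field $\mathbf K$, and put
$$A=\mathbf K[\{\phi_{j,i}\},\{\psi_{k,j}\}],\qquad B=A[a].$$
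For an $e$-element subset $S$ of $\{1,\dots,f\}$ with complement $\bar S$, let $\phi(S)$ consist of the rows $S$ of $\phi$, and $\psi(\bar S)$ of the columns $\bar S$ of $\psi$. Let $\nabla_{\bar S,S}$ be the sign of the shuffle $(\bar S,S)$. The universal ring over $\mathbf K$ is $C=B/J$, where
$$J=I_1(\psi\phi)+\big(\det\psi(\bar S)+\nabla_{\bar S,S}\,a\det\phi(S)\ :\ |S|=e\big).$$
We take this presentation as the definition of $C$. Thus $C/aC=A/I$, for $I=I_1(\psi\phi)+I_g(\psi)$.

Kustin [K] constructed a non-minimal resolution of $C$ over $B$ which is independent of the characteristic. He used it to express the Betti numbers of $C$ through those of divisors on a determinantal ring. In characteristic zero, Kustin and Weyman [KW, Theorem 5, its Corollary, and Proposition 7] determined the terms of the minimal resolution as Schur modules. Our Theorem 2 is their theorem.

The proof in [KW] starts from the decomposition of $C$ into irreducible representations, which is imported from [PW] or [T]. The decomposition serves to identify $A/I$ with the ring of functions on a vector bundle over $\mathrm{Grass}(e+1,f)$, and to show that $a$ is a nonzerodivisor on $C$. The terms are found by running Bott's algorithm on pairs of partitions, and are then matched with the resolutions of a family of determinantal modules. A second construction [KW, Propositions 8 and 9] produces these modules on $\mathbf P^{g-1}$ and assembles their resolutions by an iterated mapping cone.

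We use the same projective space, but we observe that all of the equations needed there form *one regular section of one vector bundle* on $\operatorname{Spec}A\times\mathbf P^{g-1}$. Over the origin of $\operatorname{Spec}A$ the bundle splits and the section vanishes, so one can read off $\operatorname{Tor}$ directly. We then show that $a$ is a nonzerodivisor by comparing constant terms. In this way the basis theorem of [PW] and [T], the desingularization, the determinantal modules and the mapping cones all drop out. Beyond basic commutative algebra, sheaf cohomology and complete reducibility, we quote only the Cauchy formula and Bott's theorem on projective space.

The indexing of the terms, the recognition of $I$ from the first two terms, and the reduction modulo $a$ are taken from [KW]. Pushing forward a Koszul complex is the method of Kempf, Lascoux and Weyman [W, Chapter 5]. To our knowledge, the bundle $\xi$ of section two and the proof of Proposition 5 are new in this context. The further results of [KW], on the determinantal modules and on components of the differential for $A/I$, are neither used nor reproved.

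**From now on $\mathbf K$ has characteristic zero.** Let $E,F,G$ be vector spaces of dimensions $e,f,g$. We regard
$$A=\operatorname{Sym}\big((F^*\otimes E)\oplus(G^*\otimes F)\big)$$
as the coordinate ring of $X=\operatorname{Hom}(E,F)\times\operatorname{Hom}(F,G)$, with $\phi$ and $\psi$ the universal maps. The group $\Gamma=\mathrm{GL}(E)\times\mathrm{GL}(F)\times\mathrm{GL}(G)$ acts on $A$. Let it act on $a$ by the character $\bigwedge^eE^*\otimes\bigwedge^fF\otimes\bigwedge^gG^*$. Then $I$ and $J$ are $\Gamma$-stable.

The variables $\phi_{j,i}$, $\psi_{k,j}$, $a$ have bidegrees $(1,0)$, $(0,1)$, $(-e,g)$. These are their degrees in $E$ and in $G^*$, so every equivariant map is bihomogeneous. We write $S_\lambda$ for the Schur functor of highest weight $\lambda$, and $\lambda'$ for the conjugate partition. The notation $\nu\subset e^{g-1}$ means $e\ge\nu_1\ge\dots\ge\nu_{g-1}\ge0$.

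Section one collects two facts about cohomology. Section two treats $A/I$, and section three passes to $B/J$.

## 1. Calculating syzygies on projective space.

Let $\mathbf P$ be the projective space of lines in $G^*$, with tautological sequence
$$0\to\mathcal L\to G^*\otimes\mathcal O_{\mathbf P}\to\mathcal Q\to0,\qquad \mathcal L=\mathcal O_{\mathbf P}(-1).$$
The first fact is a variant of [W, Theorem 5.1.2]; see also [S, §2.4]. We give the proof, because our bundle is not required to be pulled back from $\mathbf P$.

**Proposition 1.** *Let $\xi$ be an equivariant vector bundle on $X\times\mathbf P$, and let $\sigma\colon\xi\to\mathcal O_{X\times\mathbf P}$ be an equivariant map with zero scheme $Z$. Write $\xi_0$ for the restriction of $\xi$ to $\{0\}\times\mathbf P$, and put*
$$T_n=\bigoplus_{j\ge0}H^j\big(\mathbf P,{\textstyle\bigwedge}^{n+j}\xi_0\big).$$
*Assume that*

(a) *$\sigma$ vanishes on $\{0\}\times\mathbf P$,*

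(b) *$\operatorname{codim}Z\ge\operatorname{rank}\xi$, and*

(c) *$T_n=0$ for $n<0$.*

*Then $M=H^0(Z,\mathcal O_Z)$ is a finitely generated bigraded $A$-module, and $\operatorname{Tor}_n^A(M,\mathbf K)\cong T_n$ as representations of $\Gamma$.*

*Proof.* Since $X\times\mathbf P$ is smooth, (b) implies that the Koszul complex $\bigwedge^\bullet\xi$ of $\sigma$ resolves $\mathcal O_Z$. Let $\mathbf D$ be its total Čech complex for the standard affine cover of $\mathbf P$. This is a bounded complex of flat bigraded $A$-modules. Its homology $H_n(\mathbf D)=H^{-n}(Z,\mathcal O_Z)$ is finitely generated, and is zero for $n>0$.

The complex $\mathbf D\otimes_A\mathbf K$ is the total Čech complex of $\bigwedge^\bullet\xi_0$, whose Koszul differential is zero by (a). Hence $H_n(\mathbf D\otimes_A\mathbf K)=T_n$.

If $n$ is the least index with $H_n(\mathbf D)\ne0$, then $T_n=H_n(\mathbf D)\otimes_A\mathbf K$, which is nonzero by Nakayama's lemma. So (c) shows that $H_0(\mathbf D)=M$ is the only homology of $\mathbf D$. Therefore $\mathbf D\otimes_A\mathbf K$ computes $\operatorname{Tor}^A(M,\mathbf K)$. The resulting isomorphism is the base change map in hypercohomology. It does not depend on the cover, and so it is equivariant. •

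**Definition** (from [KW]). Let $\nu=(\nu_1,\dots,\nu_{g-1})$ be a partition and $k$ an integer. If $i$ is the number of indices $j$ with $\nu_j\ge k$, put
$$N(\nu;k)=k+g-1-i,\qquad p(\nu;k)=(\nu_1,\dots,\nu_i,\,k,\,\nu_{i+1}+1,\dots,\nu_{g-1}+1).$$

Notice that $N(\nu;k)$ is strictly increasing in $k$, and that $|p(\nu;k)|=|\nu|+N(\nu;k)$.

**Proposition 2 (Bott).** *If $N=N(\nu;k)$, then the only nonzero cohomology of $S_\nu\mathcal Q\otimes\mathcal L^N$ is*
$$H^{N-k}(\mathbf P,S_\nu\mathcal Q\otimes\mathcal L^N)=S_{p(\nu;k)}G^*.$$
*If the integer $N$ is not of this form, then all of the cohomology vanishes.*

*Proof.* Bott's theorem ([Bo], [W, Corollary 4.1.9]) says the following. Add $\rho=(g-1,\dots,1,0)$ to $(\nu_1,\dots,\nu_{g-1},N)$. If two entries of the sum agree, there is no cohomology. Otherwise, sort the sum into decreasing order, by a permutation of length $l$, and subtract $\rho$ to obtain $\lambda$. Then the only cohomology is $H^l=S_\lambda G^*$.

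The first $g-1$ entries $\nu_j+g-j$ already decrease strictly. Put $\nu_0=+\infty$ and $\nu_g=-\infty$. For $0\le i\le g-1$, the condition
$$\nu_i+g-i>N>\nu_{i+1}+g-i-1$$
says that $k=N-(g-1-i)$ satisfies $\nu_i\ge k>\nu_{i+1}$. So the entries are distinct exactly when $N=N(\nu;k)$ for some $k$. In that case $l=g-1-i=N-k$ and $\lambda=p(\nu;k)$. •

## 2. The syzygies of $A/I$.

We begin with a standard dimension count for varieties of complexes; compare [DS].

**Proposition 3.** *Let $H$ be a vector space of dimension $h$, and let $0\le r\le h\le g$. The pairs $(\alpha,\beta)$ with $\beta\alpha=0$ and $\operatorname{rank}\beta=r$ form a subset of $\operatorname{Hom}(E,F)\times\operatorname{Hom}(F,H)$ of codimension*
$$eh+(h-r)(g-r).$$

*Proof.* The maps $\beta$ of rank $r$ have codimension $(h-r)(f-r)$. For each of them, $\beta\alpha=0$ imposes $er$ independent linear conditions on $\alpha$. Add these two numbers and use $f=e+g$. •

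Now consider the equations
$$y\psi=0,\qquad\psi\phi=0$$
on $X\times\mathbf P$, where $y\in G^*$ spans the tautological line. They are redundant, because $(y\psi)\phi=y(\psi\phi)$. Dividing out this redundancy gives the bundle we want. Pullbacks to $X\times\mathbf P$ are omitted from the notation.

**Definition.** Let $\xi$ be the cokernel of
$$\iota\colon E\otimes\mathcal L\longrightarrow(F\otimes\mathcal L)\oplus(E\otimes G^*),\qquad u\otimes y\mapsto(\phi u\otimes y,\,-u\otimes y).$$
The map
$$(F\otimes\mathcal L)\oplus(E\otimes G^*)\to\mathcal O_{X\times\mathbf P},\qquad (v\otimes y,\,u\otimes z)\mapsto y(\psi v)+z(\psi\phi u)$$
kills the image of $\iota$. Let $\sigma\colon\xi\to\mathcal O_{X\times\mathbf P}$ be the induced map, and let $Z$ be its zero scheme.

Both $\xi$ and $\sigma$ are equivariant, and $Z$ is the subscheme defined by $y\psi=0$ and $\psi\phi=0$.

**Proposition 4.** *The sheaf $\xi$ is a vector bundle of rank $f+e(g-1)$, and*
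$$\xi_0=(F\otimes\mathcal L)\oplus(E\otimes\mathcal Q).$$
*Hypotheses* (a) *and* (b) *of Proposition 1 hold.*

*Proof.* The second component of $\iota$ is injective on every fibre. So $\xi$ is a bundle of rank $f+eg-e$. On $\{0\}\times\mathbf P$, both $\sigma$ and the first component of $\iota$ vanish. This gives (a) and the formula for $\xi_0$.

Fix a geometric point $[y]$ of $\mathbf P$. The condition $y\psi=0$ defines the subspace $\operatorname{Hom}(E,F)\times\operatorname{Hom}(F,\ker y)$ of $X$, which has codimension $f$. Inside this subspace, the locus $\psi\phi=0$ has codimension $e(g-1)$, by Proposition 3 with $H=\ker y$. Thus every fibre of $Z\to\mathbf P$ has codimension $f+e(g-1)$ in $X$, and (b) follows. •

**Theorem 1.** *For every $n$ there is an isomorphism of representations of $\Gamma$*
$$\operatorname{Tor}_n^A(A/I,\mathbf K)\cong\bigoplus_{\substack{\nu\subset e^{g-1},\ 0\le k\le e+1\\ |\nu|+k=n}}S_{\nu'}E\otimes{\textstyle\bigwedge}^{N(\nu;k)}F\otimes S_{p(\nu;k)}G^*.\tag{$*$}$$

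*Proof.* By Proposition 4 and the Cauchy formula $\bigwedge^i(E\otimes\mathcal Q)=\bigoplus_{|\nu|=i}S_{\nu'}E\otimes S_\nu\mathcal Q$ of [W, §2.3],
$${\textstyle\bigwedge}^m\xi_0=\bigoplus_{\substack{\nu\subset e^{g-1},\ 0\le N\le f\\ |\nu|+N=m}}S_{\nu'}E\otimes{\textstyle\bigwedge}^NF\otimes\big(S_\nu\mathcal Q\otimes\mathcal L^N\big).$$
By Proposition 2, the summand $(\nu,N)$ has cohomology only if $N=N(\nu;k)$ for some $k$. It then contributes to $T_n$ for
$$n=(|\nu|+N)-(N-k)=|\nu|+k.$$
Since $N(\nu;0)=0$ and $N(\nu;e+1)=f$, the range $0\le N\le f$ corresponds to $0\le k\le e+1$. Thus $T_n$ is the right side of $(*)$. In particular $T_n=0$ for $n<0$, and Proposition 1 gives $\operatorname{Tor}_n^A(M,\mathbf K)\cong T_n$ for $M=H^0(Z,\mathcal O_Z)$.

It remains to show that $M=A/I$. We have $T_0=\mathbf K$, in bidegree $(0,0)$. So $M$ is generated by $1$, and $M=A/I'$, where $I'$ is the kernel of $A\to H^0(Z,\mathcal O_Z)$. The entries of $\psi\phi$ lie in $I'$. The maximal minors of $\psi$ also lie in $I'$, by Cramer's rule, because $y\psi=0$ on $Z$ and locally some coordinate of $y$ is a unit. Hence $I\subseteq I'$.

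The minimal generators of $I'$ are given by $T_1$. This consists of $\bigwedge^gF\otimes\bigwedge^gG^*$ in bidegree $(0,g)$ and, if $g\ge2$, of $E\otimes G^*$ in bidegree $(1,1)$. When both occur, neither bidegree dominates the other. So $I'$ is generated by its components in these bidegrees, and the components have dimensions $\binom fg$ and $eg$. The $\binom fg$ maximal minors of $\psi$ are linearly independent, and so are the $eg$ entries of $\psi\phi$. They therefore span these components, and $I'=I$. •

**Example.** Take $e=g=2$, so that $\mathbf P=\mathbf P^1$. The table lists the pairs $N(\nu;k);\,p(\nu;k)$.

| | $k=0$ | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|---|
| $\nu=(0)$ | $0;(0,0)$ | $2;(1,1)$ | $3;(2,1)$ | $4;(3,1)$ |
| $\nu=(1)$ | $0;(1,0)$ | $1;(1,1)$ | $3;(2,2)$ | $4;(3,2)$ |
| $\nu=(2)$ | $0;(2,0)$ | $1;(2,1)$ | $2;(2,2)$ | $4;(3,3)$ |

Each row omits the one value of $N$ for which $S_\nu\mathcal Q\otimes\mathcal L^N\cong\mathcal O(-1)$. The Betti numbers are $1,10,19,19,10,1$.

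## 3. The syzygies of $B/J$.

**Proposition 5.** *The element $a$ is a nonzerodivisor on $C$.*

*Proof.* Put $R=A/I_1(\psi\phi)$ and $\mathfrak q=I_g(\psi)R$. By Proposition 3 with $H=G$, the ideal $I_1(\psi\phi)$ has height $eg$, and $I$ has height $eg+1$. So $R$ is a complete intersection, its associated primes are all minimal, and none of them contains $\mathfrak q$. The total ring of fractions $R'\supseteq R$ is therefore the product of the local rings $R_{\mathfrak p}$ at the minimal primes, and $\psi$ is surjective over each $R_{\mathfrak p}$.

Let $v_1,\dots,v_f$ be the basis of $F$, and let $v_S$ be the exterior product of the $v_j$ with $j\in S$, in increasing order. In $\bigwedge^eF\otimes R$ consider
$$\delta=\sum_S\det\phi(S)\,v_S,\qquad\Delta=\sum_S\nabla_{\bar S,S}\det\psi(\bar S)\,v_S.$$
Thus $\delta$ is the exterior product of the columns of $\phi$, and $\Delta$ is the contraction of $v_1\wedge\dots\wedge v_f$ by the exterior product of the rows of $\psi$. We have $C=R[a]/\bar J$, where $\bar J$ is generated by the coordinates of $\Delta+a\delta$.

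Over $R_{\mathfrak p}$ there is a basis of $F\otimes R_{\mathfrak p}$ in which $\psi=[\,\mathrm{Id}\ \ 0\,]$. In this basis one sees that $\ker\psi$ is a free summand of rank $e$, and that $\Delta$ generates $\bigwedge^e\ker\psi$. Since $\psi\phi=0$, this module contains $\delta$. Hence $\delta=c\Delta$ for some $c\in R'$. (This is the elementary proportionality which underlies [BE].) The coordinates of $\Delta$ generate $\mathfrak q$, so inside $R'[a]$ we have
$$\bar J=(1+ca)\,\mathfrak q[a].$$

Suppose that $b\in R[a]$ and $ab\in\bar J$. Write $ab=(1+ca)q$ with $q\in\mathfrak q[a]$. Setting $a=0$ shows that $q$ has no constant term, so $q=aq_1$ with $q_1\in\mathfrak q[a]$. Cancelling $a$ gives $b=(1+ca)q_1\in\bar J$. •

**Theorem 2 (Kustin–Weyman).** *For every $n$ there is an isomorphism*
$$\operatorname{Tor}_n^B(B/J,\mathbf K)\cong\operatorname{Tor}_n^A(A/I,\mathbf K)$$
*which respects the action of $\mathrm{GL}(E)\times\mathrm{GL}(F)\times\mathrm{GL}(G)$ and the bidegree. The minimal free resolution $\mathbf G_\bullet$ of $C=B/J$ over $B$ has terms*
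$$\mathbf G_n=\bigoplus_{\substack{\nu\subset e^{g-1},\ 0\le k\le e+1\\ |\nu|+k=n}}S_{\nu'}E\otimes{\textstyle\bigwedge}^{N(\nu;k)}F\otimes S_{p(\nu;k)}G^*\otimes B\big(-|\nu|,\,-|\nu|-N(\nu;k)\big).$$

*Proof.* Assigning the degree $s+(e+1)t$ to the bidegree $(s,t)$ makes $B$ positively graded. Since $\Gamma$ is linearly reductive, $C$ has an equivariant minimal free resolution $\mathbf G_\bullet$, with $\mathbf G_n\cong\operatorname{Tor}_n^B(C,\mathbf K)\otimes B$.

The element $a$ is a nonzerodivisor on $B$ and, by Proposition 5, on $C$. So $\operatorname{Tor}_i^B(C,B/aB)=0$ for $i>0$, and $\mathbf G_\bullet/a\mathbf G_\bullet$ is an $A$-free resolution of $C/aC=A/I$. Tensoring with $\mathbf K$ gives the first assertion. The second follows from Theorem 1, because the summand $(\nu,k)$ of $(*)$ has degree $|\nu|$ in $E$ and degree $|\nu|+N(\nu;k)$ in $G^*$. •

We also recover the following known fact [T].

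**Corollary.** *The ring $C$ is Gorenstein, of codimension $eg+1$ in $B$.*

*Proof.* By Propositions 5 and 3, $\operatorname{ht}J=\operatorname{ht}I=eg+1$. The last term of $\mathbf G_\bullet$ comes from $\nu=e^{g-1}$ and $k=e+1$. It lies in position $eg+1$ and has rank one. •
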